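\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nrem}[thm]{Notational Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}

\title{The rigid rotor limit for the Bohr Hamiltonian and for bosons,\\ and Casimir scaling as an upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lowest excitation energy $\caE_L$ at angular momentum $L$ of a rotation invariant Hamiltonian with a positivity preserving semigroup. Examples are the Bohr collective Hamiltonian with arbitrary potential and mass tensor, and any number of spinless bosons. We prove that $\caE_4\le\frac{10}{3}\caE_2$, and more generally that $\caE_L\le\frac16L(L+1)\caE_2$ for every even $L$. Thus the rigid rotor values are never exceeded. In Hamiltonian $\SU(2)$ lattice gauge theory, the same method shows that Casimir scaling bounds the energy of a static pair of charges from above, at every coupling and separation. These results rest on a general criterion: a universal inequality between two symmetry sectors holds if and only if a certain equivariant Lipschitz map between spheres exists.
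\end{abstract}

\section{Introduction}

\subsection{Model}

Let $\R^5$ be the space of real symmetric traceless $3\times3$ matrices, on which $\SO(3)$ acts by conjugation. The Bohr Hamiltonian \cite{Bohr,BM} for the quadrupole shape of an even-even nucleus is
\begin{equation}\label{eq:bohr}
 H=-\tfrac12\Delta_B+U \qquad\text{on } \R^5 .
\end{equation}
Here the mass tensor $B$ is a smooth invariant Riemannian metric, $\Delta_B$ is its Laplace--Beltrami operator, and $U$ is an invariant potential. We also consider $N$ spinless bosons,
\begin{equation}\label{eq:bosons}
 H=-\tfrac12\sum_{i=1}^N\Delta_{x_i}+U(x_1,\dots,x_N),\qquad x_i\in\R^3,
\end{equation}
where $U$ is invariant under rotations and permutations. The center of mass may be removed if $U$ is translation invariant.

In both models let $\caE_L$ be the lowest energy at angular momentum $L$, measured from the ground state energy. For a rigid linear rotor, $\caE_L$ is proportional to $L(L+1)$, so that
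\begin{equation}\label{eq:rotor}
 \caE_4/\caE_2=10/3,\qquad \caE_6/\caE_2=7,\qquad \caE_8/\caE_2=12 .
\end{equation}
The ratio $\caE_4/\caE_2$ has been a basic tool for classifying nuclei since the work of Mallmann \cite{Mallmann}, and $10/3$ is commonly quoted as its limiting value. The question addressed in this paper is whether it really is an upper limit for all $B$ and $U$. We have found no proof of this in the literature. We show that it is, and that the same holds for the other values in \eqref{eq:rotor} and for \eqref{eq:bosons}.

We begin with a list of what is known in particular cases.

\subsubsection*{Rotational spectra.}
\begin{enumerate}[(1)]
\item Harmonic potential: $\caE_4/\caE_2=2$ \cite{Bohr}.
\item Fixed deformation and free triaxiality: $\caE_4/\caE_2=5/2$ \cite{WJ}.
\item Rigid triaxial rotor with irrotational moments of inertia: $8/3\le\caE_4/\caE_2\le10/3$ \cite{DF}.
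\item Square well potentials: $\caE_4/\caE_2$ is about $2.2$ and $2.9$ in the two critical point models of \cite{Iach1,Iach2}. The second value uses an approximate separation of variables.
\item One particle in a central potential: $\caE_L$ is a concave function of $L(L+1)$, being an infimum of affine functions. See \cite{GM} for this and related inequalities.
\end{enumerate}
The closest general result is (5), which implies the rotor bounds for two particles. It depends on separating the angular variables. This is not possible for general three-body systems, or for \eqref{eq:bohr} when the potential depends on the triaxiality or the mass tensor is not scalar. Such Hamiltonians are needed in applications \cite{JvB}. Particular families have been solved numerically \cite{Caprio} or with further approximations \cite{Bonatsos}.

\subsubsection*{Static charges.}
There is an analogous question in gauge theory. Take a finite connected graph and attach a variable in $\SU(2)$ to each edge $e$. The Kogut--Susskind Hamiltonian \cite{KS} is
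\begin{equation}\label{eq:ks}
 H=-\frac{g^2}{2}\sum_e\Delta_e+U ,
\end{equation}
where $\Delta_e$ is the Laplacian of $\SU(2)$ in the variable of $e$, and $U$ is a bounded gauge invariant function, such as a sum over plaquettes. Let $\caV_j(x,y)$ be the lowest energy, above the vacuum, with static charges of spin $j$ at two distinct vertices $x$ and $y$.
\begin{enumerate}[(1)]
\setcounter{enumi}{5}
\item On a path with $U=0$, the energy $\caV_j$ is proportional to the Casimir value $j(j+1)$.
\item In higher dimensions, approximate proportionality at intermediate distances is the Casimir scaling hypothesis \cite{AOP,DFGO}. See \cite{Bali} for numerical evidence for $\SU(3)$.
\end{enumerate}
We prove one side of this relation for \eqref{eq:ks}, as an exact inequality.

\subsection{Definitions}

The three models have only one feature in common that we need.

\begin{defn}[Positive system]\label{def:system}
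Let $G$ be a compact Lie group. It acts on a $\sigma$-finite measure space $X$ by measure preserving maps, and the induced representation on the real space $L^2(X)$ is strongly continuous. A \emph{positive $G$-system} is a self-adjoint operator $H$ on such a space with the following properties:
\begin{itemize}
\item $H$ is bounded below and commutes with $G$.
\item For every $t>0$, the operator $e^{-tH}$ maps non-negative functions to non-negative functions.
\end{itemize}
Set $E_0=\inf\operatorname{spec}H$. Let $q$ be the closed quadratic form of $H-E_0$, with $q=\infty$ outside its domain. For a function with values in a Hilbert space, $q$ is the sum over orthonormal coordinates.
\end{defn}

\begin{defn}[Excitation energy]\label{def:energy}
Let $V$ be a finite-dimensional real orthogonal representation of $G$. Call $f\in L^2(X;V)$ \emph{equivariant} if, for each $g\in G$, we have $f(gx)=gf(x)$ almost everywhere. Define
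\begin{equation}\label{eq:energy}
 \caE(V)=\inf\{q(f): f\in L^2(X;V)\text{ is equivariant},\ \|f\|=1\},
\end{equation}
with $\inf\emptyset=\infty$.
\end{defn}

If $V$ is irreducible, $\caE(V)$ is the bottom of the spectrum of $H-E_0$ on the $V$-isotypic subspace. We write $\caH_k(\R^n)$ for the real spherical harmonics of degree $k$ on $\R^n$, and $\caH_L=\caH_L(\R^3)$. For $G=\SO(3)$ we have $\caE_L=\caE(\caH_L)$.

\begin{rem}
By the criterion of Beurling and Deny \cite[Theorem XIII.50]{RS}, the second property in Definition \ref{def:system} is equivalent to $q(|f|)\le q(f)$ for all scalar $f$. It therefore holds for \eqref{eq:bohr}, \eqref{eq:bosons} and \eqref{eq:ks}, defined through their quadratic forms. It suffices that the positive part of $U$ is locally integrable and the negative part has relative form bound less than one. Dirichlet conditions on an invariant open set, such as hard cores, are allowed. For bosons, $X$ is the configuration space modulo permutations. We do not assume that a ground state exists.
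\end{rem}

\subsection{Results}

Our main theorem has three parts.

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}[(i)]
\item (Dipole bound) For every positive $\SO(3)$-system and every $L\ge1$,
\begin{equation}
 \caE_L\le\frac{L(L+1)}{2}\,\caE_1 .
\end{equation}
\item (Quadrupole bound) For every positive $\SO(3)$-system and every even $L\ge2$,
\begin{equation}\label{eq:quad}
 \caE_L\le\frac{L(L+1)}{6}\,\caE_2 .
\end{equation}
\item (Static charges) For the Hamiltonian \eqref{eq:ks}, all $x\ne y$ and all $j\in\{\frac12,1,\frac32,\dots\}$,
\begin{equation}\label{eq:casimir}
 \caV_j(x,y)\le\frac{4j(j+1)}{3}\,\caV_{1/2}(x,y).
\end{equation}
\end{enumerate}
None of the constants can be lowered.
\end{thm}

Part (ii) is the rigid rotor limit, and it is the hardest part. It does not follow from (i); the Bohr Hamiltonian has no states with $L=1$ at all.

Two limitations should be kept in mind. Fermions and magnetic fields destroy positivity, so (ii) applies to collective and bosonic cluster models of nuclei but not to a microscopic system of nucleons. In (iii) the energies include the self-energy of the charges, so \eqref{eq:casimir} is a statement at fixed lattice spacing.

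Theorem \ref{thm:main} is deduced from the next result, which reduces every inequality of this type to a question in geometry. We write $S(V)$ for the unit sphere of $V$.

\begin{thm}\label{thm:criterion}
Let $V$ and $W$ be non-zero finite-dimensional real orthogonal representations of $G$, and let $c\ge1$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every positive $G$-system satisfies $\caE(W)\le c\,\caE(V)$.
\item There are a separable Hilbert space $K$, with trivial action of $G$, and an equivariant map $F:S(V)\to S(W\otimes K)$ such that
\begin{equation}\label{eq:lip}
 |F(u)-F(v)|^2\le c\,|u-v|^2\qquad\text{for all } u,v\in S(V).
\end{equation}
\end{enumerate}
When they hold, every equivariant $f\in L^2(X;V)$ with $\|f\|=1$ satisfies
\begin{equation}\label{eq:refined}
 \caE(W)+(c-1)\,q(|f|)\le c\,q(f).
\end{equation}
\end{thm}

The idea behind (b)$\Rightarrow$(a) is to take a state $f$ of type $V$, keep its modulus, and replace its direction by the image under $F$. The density, and with it the potential energy, does not change. The kinetic energy of the direction grows by a factor of at most $c$. Trial states of this kind are in the tradition of Feynman \cite{Feynman}, and the estimate is a vector form of the contraction property of Dirichlet forms \cite{BD}. The converse uses semidefinite duality, much as in the theory of Euclidean embeddings of finite metric spaces \cite{LLR}.

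\subsection{Equivariant maps between spheres}

To apply Theorem \ref{thm:criterion} we need maps whose squared Lipschitz constant is exactly the ratio of the Casimir values.

\begin{thm}\label{thm:maps}
Condition (b) of Theorem \ref{thm:criterion} holds in the following cases.
\begin{enumerate}[(i)]
\item $G=\mathrm O(n)$, $V=\R^n$, $W=\caH_k(\R^n)$, $K=\R$ and $c=\frac{k(k+n-2)}{n-1}$, where $n\ge2$ and $k\ge1$.
\item $G=\SO(3)$, $V=\caH_2$, $W=\caH_L$, $K=\R^4$ and $c=\frac{L(L+1)}{6}$, where $L\ge4$ is even.
\end{enumerate}
\end{thm}

The maps in (i) are the classical standard immersions of spheres; see \cite{dCW}. In (ii), the sphere $S(V)$ is a one-parameter family of orbits, running from prolate to oblate shapes. The Casimir identity leaves no slack along an orbit: each of the three rotational directions must be stretched by exactly $\sqrt c$. At the same time, the map must not move too fast from one orbit to the next. We meet both requirements with an explicit formula, using four copies of $W$ to gain the necessary freedom.

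\subsection{Other representations}\label{sec:other}

The restriction to even $L$ in \eqref{eq:quad} is necessary. The Laplacian on the real projective plane has $\caE_2<\infty$ and $\caE_L=\infty$ for odd $L$.

The Casimir ratio is also not a universal bound for every group. Let $G=\SU(n)$ with $n\ge3$, and let $V=\C^n$ and $W=\operatorname{Sym}^k\C^n$ with $k\ge2$, regarded as real representations. On $S(V)$ take $H=-\Delta-s\Theta^2$, where $s>0$ and $\Theta$ generates the phase rotation. The type $W$ occurs only in the holomorphic and antiholomorphic polynomials of degree $k$. Hence
\begin{equation}
 \frac{\caE(W)}{\caE(V)}=\frac{k(k+2n-2)+sk^2}{2n-1+s}\longrightarrow k^2\qquad(s\to\infty),
\end{equation}
and $k^2$ exceeds the Casimir ratio $k(k+n)/(n+1)$.

We leave open whether the analogue of \eqref{eq:casimir} holds for the $\SU(3)$ plaquette Hamiltonian. We also do not know whether $\caE_L/(L(L+1))\le\caE_\ell/(\ell(\ell+1))$ for all multiples $L$ of a given $\ell\ge3$.

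\subsection{Organization}

Section \ref{sec:main} derives Theorem \ref{thm:main} from Theorems \ref{thm:criterion} and \ref{thm:maps}. Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}. Section \ref{sec:maps} proves Theorem \ref{thm:maps} given Proposition \ref{prop:curve}, whose proof occupies Section \ref{sec:curve}.

\begin{nrem}
Single bars $|\cdot|$ denote the norm of a vector and double bars the $L^2$ norm. A dot denotes the derivative in the shape parameter $\gamma$, and a prime the derivative in the variable $r$ of Section \ref{sec:curve}.
\end{nrem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Parts (i) and (ii) follow from Theorem \ref{thm:criterion}, together with Theorem \ref{thm:maps} (i) for $n=3$ and Theorem \ref{thm:maps} (ii) respectively. The case $L=2$ of \eqref{eq:quad} is trivial. The Laplacian on $S^2$ gives equality in both parts.

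For (iii), let $G$ be the gauge group, with one copy of $\SU(2)$ for each vertex. Identify $\R^4$ with the quaternions and its unit sphere with $\SU(2)$. The action $z\mapsto g_xzg_y^{-1}$ is a homomorphism $G\to\SO(4)$.

Let $D^j$ be the representation of $\SU(2)$ of spin $j$. Its matrix entries span the complexification of $\caH_{2j}(\R^4)$. A state with static charges of spin $j$ is a matrix-valued function that transforms as $\Psi\mapsto D^j(g_x)\Psi D^j(g_y)^{-1}$. Therefore
\begin{equation}
 \caV_j(x,y)=\caE\big(\caH_{2j}(\R^4)\big),\qquad \caV_{1/2}(x,y)=\caE(\R^4).
\end{equation}
The map of Theorem \ref{thm:maps} (i) with $n=4$ and $k=2j$ is $G$-equivariant, and it has $c=2j(2j+2)/3$. This proves \eqref{eq:casimir}. Equality holds for a single edge with $U=0$. \qed

\begin{rem}[Strict inequality]
Suppose that $\caE_2$ is attained by $f$ and that equality holds in \eqref{eq:quad} for some even $L\ge4$. By \eqref{eq:refined}, $q(|f|)=0$, so $|f|$ is a ground state. For \eqref{eq:bohr} with smooth $U$ this is impossible. Indeed, $f$ is then continuous and vanishes at the origin by equivariance, while a non-negative ground state has no zeros by the strong maximum principle. In that case the rigid rotor values are not reached.
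\end{rem}

\begin{rem}[Wilson action]
The transfer matrix $T$ of the Wilson action in the temporal gauge is a positive operator with a positive, gauge invariant kernel \cite{Luscher}. Hence $H=-T$ is a positive system. Let $\|T\|e^{-\caV_j}$ be the top of the spectrum of $T$ in the sector with charges of spin $j$. The argument above gives
\begin{equation}
 1-e^{-\caV_j}\le\tfrac43j(j+1)\big(1-e^{-\caV_{1/2}}\big).
\end{equation}
\end{rem}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

\subsection{From a map to an inequality}

Assume (b). Extend $F$ to $V$ by $\widehat F(x)=|x|F(x/|x|)$ and $\widehat F(0)=0$. Then $|\widehat F(x)|=|x|$, and \eqref{eq:lip} becomes
\begin{equation}\label{eq:pointwise}
 |x||y|-\langle\widehat F(x),\widehat F(y)\rangle\le c\,\big(|x||y|-\langle x,y\rangle\big),\qquad x,y\in V.
\end{equation}
Since $c\ge1$, this implies $|\widehat F(x)-\widehat F(y)|^2\le c|x-y|^2$.

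Fix $t>0$ and set $P=e^{-t(H-E_0)}$. For $f\in L^2(X;V)$, put $\varphi=\widehat F\circ f$. We claim that
\begin{equation}\label{eq:P}
 \langle|f|,P|f|\rangle-\langle\varphi,P\varphi\rangle\le c\,\big(\langle|f|,P|f|\rangle-\langle f,Pf\rangle\big).
\end{equation}
Suppose first that $f=\sum_ix_i1_{X_i}$ is a finite sum, where the sets $X_i$ are disjoint and of finite measure. Then \eqref{eq:P} is the sum of the inequalities \eqref{eq:pointwise} for the pairs $(x_i,x_j)$, with the non-negative weights $\langle1_{X_i},P1_{X_j}\rangle$. Such functions are dense. Both sides of \eqref{eq:P} are continuous in $f$, because $\widehat F$ is Lipschitz. This proves the claim.

Let $q_t(f)=t^{-1}\langle f,(1-P)f\rangle$. The functions $f$, $|f|$ and $\varphi$ have the same norm, so \eqref{eq:P} reads
\begin{equation}
 q_t(\varphi)+(c-1)\,q_t(|f|)\le c\,q_t(f).
\end{equation}
By the spectral theorem, $q_t$ increases to $q$ as $t\downarrow0$. The same inequality therefore holds for $q$.

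Now let $f$ be equivariant with $\|f\|=1$. The components $\varphi_k$ of $\varphi$ along an orthonormal basis of $K$ are equivariant functions with values in $W$. Thus
\begin{equation}
 q(\varphi)=\sum_kq(\varphi_k)\ge\caE(W)\sum_k\|\varphi_k\|^2=\caE(W).
\end{equation}
This proves \eqref{eq:refined}. Since $q\ge0$, taking the infimum over $f$ gives (a).

\subsection{From an inequality to a map}

Assume (a). If $W$ contains an invariant unit vector, a constant map satisfies (b). We therefore suppose that it contains none.

For $u\in S(V)$, let $W_u$ be the subspace of $W$ fixed by the stabilizer of $u$. We have $W_u\ne0$. Otherwise, let $X$ be the orbit of $u$ and let $H$ be the identity minus the projection onto the constants. Then $\caE(V)\le1$ and $\caE(W)=\infty$, contrary to (a).

\begin{lem}\label{lem:finite}
Let $\Omega\subset S(V)$ be a finite union of orbits. There is an equivariant map $F:\Omega\to S(W\otimes K)$, with $K$ finite-dimensional, that satisfies \eqref{eq:lip} on $\Omega$.
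\end{lem}

\begin{proof}
Let $\Omega_1,\dots,\Omega_n$ be the orbits. Choose $u_i\in\Omega_i$, and let $\omega_i$ be the invariant probability measure on $\Omega_i$. The space $\caF$ of equivariant maps $\Omega\to W$ is isomorphic to $\bigoplus_iW_{u_i}$.

Let $\caM$ be the set of positive semidefinite tensors $M=\sum_kf_k\otimes f_k$, with $f_k\in\caF$, such that $\sum_k|f_k(u_i)|^2=1$ for every $i$. This set is compact and convex, and it contains a positive definite element. Each $M\in\caM$ gives an equivariant map $F=(f_k)_k$ into a unit sphere. The quantity $D_M(x,y)=|F(x)-F(y)|^2$ is linear in $M$.

Suppose that the lemma fails, so that
\begin{equation}
 \min_{M\in\caM}\ \max_{x,y\in\Omega}\big(D_M(x,y)-c|x-y|^2\big)>0 .
\end{equation}
We apply the minimax theorem for a separately continuous bi-affine function on a product of compact convex sets \cite{Sion}. It gives a probability measure $\nu$ on $\Omega\times\Omega$ with
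\begin{equation}\label{eq:separate}
 \min_{M\in\caM}\int D_M\,\dd\nu>c\int|x-y|^2\,\dd\nu .
\end{equation}
By averaging, we may take $\nu$ to be symmetric and $G$-invariant. We then add $\delta\sum_i\omega_i\otimes\omega_i$ to $\nu$, with $\delta>0$ so small that \eqref{eq:separate} remains true. Set $Q(f)=\int|f(x)-f(y)|^2\,\dd\nu$.

The left side of \eqref{eq:separate} is a semidefinite program with a positive definite feasible point. Its dual optimum is therefore attained, and there is no duality gap \cite{VB}. Explicitly, there are real numbers $m_1,\dots,m_n$ such that
\begin{equation}\label{eq:dual}
 Q(f)\ge\sum_im_i|f(u_i)|^2\quad\text{for all } f\in\caF,\qquad\sum_im_i=\min_{M\in\caM}\int D_M\,\dd\nu .
\end{equation}

We next show that $m_i>0$. Let $F=(f_k)_k$ come from a minimizer. By \eqref{eq:dual}, each $f_k$ lies in the kernel of the non-negative form $Q(f)-\sum_im_i|f(u_i)|^2$. Pair $f_k$ with $1_{\Omega_i}f_k$ in this form and sum over $k$. Using the symmetry of $\nu$, we obtain
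\begin{equation}
 m_i=2\int1_{\Omega_i}(x)\big(1-\langle F(x),F(y)\rangle\big)\,\dd\nu\ \ge\ 2\delta\Big(1-\Big|\int F\,\dd\omega_i\Big|^2\Big)=2\delta .
\end{equation}
The last equality holds because $\int F\,\dd\omega_i$ is an invariant vector and hence vanishes.

Equip $X=\Omega$ with the measure $\sum_im_i\omega_i$. The marginals of $\nu$ are invariant, so they are linear combinations of the $\omega_i$. Hence $Q$ defines a bounded quadratic form on $L^2(X)$. It is invariant and non-negative, it vanishes on constants, and it satisfies $Q(|f|)\le Q(f)$. Its operator is thus a positive $G$-system with $E_0=0$.

By \eqref{eq:dual}, this system has $\caE(W)\ge1$. On the other hand, the inclusion $\Omega\to V$ is a trial function in \eqref{eq:energy}. By \eqref{eq:separate} and \eqref{eq:dual},
\begin{equation}
 \caE(V)\le\frac{\int|x-y|^2\,\dd\nu}{\sum_im_i}<\frac1c .
\end{equation}
This contradicts (a).
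\end{proof}

Choose points $u_1,u_2,\dots$ in distinct orbits whose union is dense in $S(V)$; the list is finite if $G$ acts transitively. Let $F_n$ be the map of Lemma \ref{lem:finite} for the first $n$ orbits. In an orthonormal basis of $W_{u_i}$, the coordinates of $F_n(u_i)$ are vectors of norm at most one in a Hilbert space.

Along a diagonal subsequence, all inner products between these coordinate vectors converge. The limit is a positive semidefinite matrix, so it is the Gram matrix of a family of vectors in $K=\ell^2$. These vectors define elements $F(u_i)\in W_{u_i}\otimes K$, and hence an equivariant map on the union of the orbits. The identity $|F|=1$ and the inequality \eqref{eq:lip} involve only the inner products, so they pass to the limit. Extending $F$ by continuity proves (b). \qed

\section{Equivariant maps}\label{sec:maps}

The following lemma lets us check \eqref{eq:lip} infinitesimally and away from singular orbits.

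\begin{lem}\label{lem:local}
Let $c\ge1$, and let $F$ be a continuous map from $S(V)$ to the unit sphere of a Euclidean space. Let $C\subset V$ be a closed cone containing $0$ that is the image of a manifold of dimension at most $\dim V-2$ under a smooth map. If $F$ is smooth on $S(V)\setminus C$ and $\|\dd F\|^2\le c$ there, then \eqref{eq:lip} holds.
\end{lem}

\begin{proof}
The homogeneous extension $\widehat F$ is continuous. At a point $\rho u\notin C$ with $|u|=1$, its differential sends $u$ to $F(u)$, and it sends $v\perp u$ to $\dd F(v)\perp F(u)$. Hence $\|\dd\widehat F\|^2\le c$ outside $C$.

Fix $x\notin C$. If the segment from $x$ to $y$ meets $C$, then $y\in\{x+s(z-x):z\in C,\ s\in\R\}$, and this set has measure zero. Thus $|\widehat F(x)-\widehat F(y)|^2\le c|x-y|^2$ for almost all pairs $(x,y)$. By continuity it holds for all pairs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:maps} (i)}

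Let $F(u)$ be the zonal harmonic of degree $k$ with pole $u$, normalized to have unit norm and to be positive at $u$. This map is smooth and equivariant. The stabilizer of $u$ fixes $F(u)$ and acts transitively on the unit vectors $v\perp u$. Hence $|\dd F(v)|^2$ has the same value for all such $v$.

Complete $u=e_1$ to an orthonormal basis, and let $A_{ij}$ generate the rotations of the plane spanned by $e_i$ and $e_j$. Then $A_{ij}F(u)=0$ for $i,j\ge2$, and $A_{1j}F(u)=\pm\dd F(e_j)$. The Casimir identity
\begin{equation}
 \sum_{i<j}|A_{ij}F(u)|^2=k(k+n-2)
\end{equation}
gives $\|\dd F\|^2=k(k+n-2)/(n-1)$. Apply Lemma \ref{lem:local} with $C=\{0\}$. \qed

\subsection{Proof of Theorem \ref{thm:maps} (ii)}

Set $\lambda=L(L+1)$, so that $\lambda\ge20$ and $c=\lambda/6\ge10/3$. Identify $\caH_2$ with the symmetric traceless matrices, with the Hilbert--Schmidt norm. Each orbit in $S(\caH_2)$ contains exactly one of the matrices
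\begin{equation}
 \Phi(\gamma)=\sqrt{\tfrac23}\,\operatorname{diag}\Big(\cos\gamma,\ \cos\big(\gamma-\tfrac{2\pi}3\big),\ \cos\big(\gamma+\tfrac{2\pi}3\big)\Big),\qquad0\le\gamma\le\frac\pi3 .
\end{equation}
For $0<\gamma<\pi/3$, the stabilizer of $\Phi(\gamma)$ is the group $D$ formed by the identity and the half-turns about the three coordinate axes. For $\gamma=0$ it is generated by $D$ and the rotations about $e_1$. For $\gamma=\pi/3$ it is generated by $D$ and the rotations about $e_3$.

It is convenient to use the coordinates
\begin{equation}\label{eq:ab}
 a=\tfrac2{\sqrt3}\sin\big(\tfrac\pi3-\gamma\big),\qquad b=\tfrac2{\sqrt3}\sin\gamma,\qquad\text{which satisfy}\quad a^2+ab+b^2=1 .
\end{equation}
The consecutive gaps between the eigenvalues of $\Phi$ are $\sqrt{3/2}\,a$ and $\sqrt{3/2}\,b$. Let $A_k$ denote the generator of rotations about $e_k$, in any representation. Then
\begin{equation}\label{eq:metric}
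 |\dot\Phi|^2=1,\qquad|A_1\Phi|^2=3b^2,\qquad|A_2\Phi|^2=3(a+b)^2,\qquad|A_3\Phi|^2=3a^2 .
\end{equation}

The map $F$ is determined by its values on the curve $\Phi$. These are supplied by the next proposition.

\begin{prop}\label{prop:curve}
For every even $L\ge4$ there is a smooth curve $w:[0,\pi/3]\to S(\caH_L\otimes\R^4)$ with the following properties.
\begin{enumerate}[(a)]
\item Each $w(\gamma)$ is fixed by $D$. Moreover, $w(0)$ is fixed by the rotations about $e_1$, and $w(\pi/3)$ by the rotations about $e_3$.
\item $|A_1w|^2=\lambda b^2/2$ and $|A_3w|^2=\lambda a^2/2$.
\item $|\dot w|^2\le37/12$.
\end{enumerate}
\end{prop}

By (a), the formula $F(g\Phi(\gamma)g^{-1})=g\,w(\gamma)$ defines an equivariant map on $S(\caH_2)$. It is continuous, because $(g,\gamma)\mapsto g\Phi(\gamma)g^{-1}$ is a quotient map. It is smooth outside the cone $C$ of matrices with a repeated eigenvalue. This cone is the image of $\R\times S^2$ under $(s,u)\mapsto s(uu^T-I/3)$, so it meets the dimension requirement of Lemma \ref{lem:local}.

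Let $0<\gamma<\pi/3$. The differential of $F$ at $\Phi(\gamma)$ sends the basis $\dot\Phi,A_1\Phi,A_2\Phi,A_3\Phi$ of the tangent space to $\dot w,A_1w,A_2w,A_3w$. In each of these two lists the vectors are mutually orthogonal, since they transform under the four distinct characters of $D$.

The Casimir identity $\sum_k|A_kw|^2=\lambda$, together with (b) and \eqref{eq:ab}, gives
\begin{equation}
 |A_2w|^2=\lambda-\tfrac\lambda2(a^2+b^2)=\tfrac\lambda2(a+b)^2 .
\end{equation}
Comparing with \eqref{eq:metric}, we find that $|A_kw|^2=c\,|A_k\Phi|^2$ for $k=1,2,3$. By (c), we also have $|\dot w|^2<10/3\le c\,|\dot\Phi|^2$. Hence $\|\dd F\|^2=c$ outside $C$, and Lemma \ref{lem:local} completes the proof. \qed

\section{Proof of Proposition \ref{prop:curve}}\label{sec:curve}

\subsection{Four spherical harmonics}

Let $B_k=-A_k^2$ on $\caH_L$. These operators commute with $D$, and $B_1+B_2+B_3=\lambda$. For $k=1,3$, let $Z_k$ be the unit zonal harmonic about $e_k$. It is fixed by $D$, because $L$ is even. Define $Y_1$ and $Y_3$ by
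\begin{equation}
 (B_2-B_3)Z_1=\mu Y_1,\qquad(B_2-B_1)Z_3=\mu Y_3,\qquad\mu=\sqrt{\lambda(\lambda-2)/2}.
\end{equation}
They are also fixed by $D$.

Let $|m\rangle$ be the usual angular momentum basis of the complexification, quantized along $e_1$, with ladder operators $L_\pm$. Then
\begin{equation}
 Z_1=|0\rangle,\qquad B_2-B_3=\tfrac12(L_+^2+L_-^2),\qquad L_\pm^2|0\rangle=\sqrt{\lambda(\lambda-2)}\,|{\pm2}\rangle .
\end{equation}
Thus $Y_1=(|2\rangle+|{-2}\rangle)/\sqrt2$ is a unit vector orthogonal to $Z_1$, and $B_1Y_1=4Y_1$. Since $B_2-B_3$ changes $m$ by $\pm2$, it has zero expectation in both $Z_1$ and $Y_1$. Writing $B_3=\frac12(\lambda-B_1)-\frac12(B_2-B_3)$, we obtain, for $u=xZ_1+yY_1$,
\begin{equation}\label{eq:moments}
 |A_1u|^2=4y^2,\qquad|A_3u|^2=\frac\lambda2x^2+\Big(\frac\lambda2-2\Big)y^2-\mu xy .
\end{equation}
The same formulas hold with the indices $1$ and $3$ exchanged.

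\subsection{Definition of the curve}

For $0\le r\le1$, set
\begin{equation}\label{eq:h}
 p(r)=\frac{1+r}3,\qquad h(r)=\frac{2+r}3-\Big(\frac13-\frac4\lambda\Big)(1-r)^2,\qquad\eta(r)=\frac\lambda{2\mu}\,h(r).
\end{equation}
Because $\lambda\ge20$, we have
\begin{equation}\label{eq:hbounds}
 0<h\le\frac{2+r}3\le1,\qquad\frac13\le h'\le1,\qquad\Big(\frac\lambda{2\mu}\Big)^2=\frac\lambda{2(\lambda-2)}\le\frac59 .
\end{equation}
It follows that
\begin{equation}\label{eq:zeta}
 p-\eta^2\ge\frac{1+r}3-\frac{5(2+r)^2}{81}=\frac{7+7r-5r^2}{81}\ge\frac7{81}.
\end{equation}
Hence $\zeta=\sqrt{p-\eta^2}$ is smooth on $[0,1]$. Since $p(r)+p(1-r)=1$, the vector
\begin{equation}
 n(r)=(n_1,n_2,n_3,n_4)=\big(\eta(r),\ \zeta(r),\ \eta(1-r),\ \zeta(1-r)\big)
\end{equation}
has unit length.

Now take $r=a/(a+b)$. This is a smooth function of $\gamma$, because $(a+b)^2=1+ab\ge1$. Regarding $\caH_L\otimes\R^4$ as a sum of four copies of $\caH_L$, define
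\begin{equation}\label{eq:w}
 w=\Big(a(a+b)Z_1+ab\,n_1Y_1,\quad ab\,n_2Y_1,\quad b(a+b)Z_3+ab\,n_3Y_3,\quad ab\,n_4Y_3\Big).
\end{equation}
By \eqref{eq:ab},
\begin{equation}
 |w|^2=(a^2+b^2)(a+b)^2+a^2b^2=(1-ab)(1+ab)+a^2b^2=1 .
\end{equation}
Every component of $w$ is fixed by $D$. At the endpoints, $w(0)=(Z_1,0,0,0)$ and $w(\pi/3)=(0,0,Z_3,0)$. This proves (a).

\subsection{The rotational directions}

Apply \eqref{eq:moments} to the four components of $w$. Since $n_1^2+n_2^2=p$ and $n_3^2+n_4^2=1-p$, we get
\begin{equation}
 |A_3w|^2=\frac\lambda2a^2(a+b)^2+\Big(\frac\lambda2-2\Big)a^2b^2p-\mu a^2b(a+b)\eta+4a^2b^2(1-p).
\end{equation}
Using $(a+b)^2=1+ab$ and $r=a/(a+b)$, this becomes
\begin{equation}\label{eq:A3}
 |A_3w|^2-\frac\lambda2a^2=a^2b(a+b)\Big[\frac\lambda2r+(1-r)\Big(\Big(\frac\lambda2-6\Big)p+4\Big)-\mu\eta\Big].
\end{equation}
By \eqref{eq:h}, the first two terms in the bracket add up to
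\begin{equation}
 \frac\lambda2\Big(r+\frac{1-r^2}3+\frac4\lambda(1-r)^2\Big)=\frac\lambda2h=\mu\eta .
\end{equation}
So \eqref{eq:A3} vanishes. The definition \eqref{eq:w} is symmetric under exchanging $a$ with $b$, $r$ with $1-r$, and the indices $1$ and $3$. Therefore $|A_1w|^2=\lambda b^2/2$ as well, which proves (b).

\subsection{The shape direction}

The six coefficients in \eqref{eq:w} multiply fixed orthonormal vectors of $\caH_L\otimes\R^4$, and $|n|=1$. Hence
\begin{equation}\label{eq:speed}
 |\dot w|^2=\Big(\frac{\dd}{\dd\gamma}a(a+b)\Big)^2+\Big(\frac{\dd}{\dd\gamma}b(a+b)\Big)^2+\Big(\frac{\dd}{\dd\gamma}ab\Big)^2+(ab\,\dot r)^2\,|n'|^2 .
\end{equation}

Put $\theta=\pi/3-2\gamma$. Then $a+b=\frac2{\sqrt3}\cos\frac\theta2$ and $a-b=2\sin\frac\theta2$, so
\begin{equation}
 (a+b)^2=1+ab=\tfrac23(1+\cos\theta),\qquad a^2-b^2=\tfrac2{\sqrt3}\sin\theta,\qquad r=\tfrac12+\tfrac{\sqrt3}2\tan\tfrac\theta2 .
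\end{equation}
The sum and the difference of $a(a+b)$ and $b(a+b)$ are $(a+b)^2$ and $a^2-b^2$. The first three terms of \eqref{eq:speed} therefore add up to
\begin{equation}\label{eq:83}
 \frac12\Big(\frac43\sin\theta\Big)^2+\frac12\Big(\frac4{\sqrt3}\cos\theta\Big)^2+\Big(\frac43\sin\theta\Big)^2=\frac83 .
\end{equation}

For the last term, note that $\dot r=-\frac2{\sqrt3}(1+ab)^{-1}$ and $0\le ab\le\frac13$. This gives
\begin{equation}\label{eq:112}
 (ab\,\dot r)^2\le\frac43\cdot\frac1{16}=\frac1{12}.
\end{equation}
By \eqref{eq:hbounds}, we have $\eta'^2\le5/9$ and $0\le2\eta\eta'\le10/9$. Combined with \eqref{eq:zeta}, this yields
\begin{equation}
 \zeta'^2=\frac{(\frac13-2\eta\eta')^2}{4\zeta^2}\le\frac{(7/9)^2}{4\cdot7/81}=\frac74 .
\end{equation}
Thus $|n'|^2\le2(\frac59+\frac74)<5$. Inserting this, \eqref{eq:83} and \eqref{eq:112} into \eqref{eq:speed}, we conclude that
\begin{equation}
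 |\dot w|^2\le\frac83+\frac5{12}=\frac{37}{12}.
\end{equation}
This proves (c). \qed

\begin{thebibliography}{99}
\small
\bibitem{AOP} J.~Ambj{\o}rn, P.~Olesen, and C.~Peterson. Stochastic confinement and dimensional reduction (I). \emph{Nucl. Phys. B}, 240:189--212, 1984.
\bibitem{Bali} G.~S. Bali. Casimir scaling of SU(3) static potentials. \emph{Phys. Rev. D}, 62:114503, 2000.
\bibitem{BD} A.~Beurling and J.~Deny. Dirichlet spaces. \emph{Proc. Natl. Acad. Sci. USA}, 45:208--215, 1959.
\bibitem{Bohr} A.~Bohr. The coupling of nuclear surface oscillations to the motion of individual nucleons. \emph{Mat. Fys. Medd. Dan. Vid. Selsk.}, 26(14), 1952.
\bibitem{BM} A.~Bohr and B.~R. Mottelson. \emph{Nuclear Structure, Vol. II}. Benjamin, 1975.
\bibitem{Bonatsos} D.~Bonatsos, P.~E. Georgoudis, N.~Minkov, D.~Petrellis, and C.~Quesne. Bohr Hamiltonian with deformation-dependent mass term for the Kratzer potential. arXiv:1308.1025, 2013.
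\bibitem{Caprio} M.~A. Caprio. Exact diagonalization of the Bohr Hamiltonian for rotational nuclei: Dynamical $\gamma$ softness and triaxiality. \emph{Phys. Rev. C}, 83:064309, 2011.
\bibitem{DF} A.~S. Davydov and G.~F. Filippov. Rotational states in even atomic nuclei. \emph{Nucl. Phys.}, 8:237--249, 1958.
\bibitem{DFGO} L.~Del Debbio, M.~Faber, J.~Greensite, and \v{S}.~Olejn\'{\i}k. Casimir scaling versus Abelian dominance in QCD string formation. \emph{Phys. Rev. D}, 53:5891--5897, 1996.
\bibitem{dCW} M.~P. do Carmo and N.~R. Wallach. Minimal immersions of spheres into spheres. \emph{Ann. of Math.}, 93:43--62, 1971.
\bibitem{Feynman} R.~P. Feynman. Atomic theory of the two-fluid model of liquid helium. \emph{Phys. Rev.}, 94:262--277, 1954.
\bibitem{GM} H.~Grosse and A.~Martin. \emph{Particle Physics and the Schr\"odinger Equation}. Cambridge University Press, 1997.
\bibitem{Iach1} F.~Iachello. Dynamic symmetries at the critical point. \emph{Phys. Rev. Lett.}, 85:3580--3583, 2000.
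\bibitem{Iach2} F.~Iachello. Analytic description of critical point nuclei in a spherical--axially deformed shape phase transition. \emph{Phys. Rev. Lett.}, 87:052502, 2001.
\bibitem{JvB} R.~V. Jolos and P.~von Brentano. \emph{Phys. Rev. C}, 76:024309, 2007.
\bibitem{KS} J.~Kogut and L.~Susskind. Hamiltonian formulation of Wilson's lattice gauge theories. \emph{Phys. Rev. D}, 11:395--408, 1975.
\bibitem{LLR} N.~Linial, E.~London, and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica}, 15:215--245, 1995.
\bibitem{Luscher} M.~L\"uscher. Construction of a selfadjoint, strictly positive transfer matrix for Euclidean lattice gauge theories. \emph{Comm. Math. Phys.}, 54:283--292, 1977.
\bibitem{Mallmann} C.~A. Mallmann. System of levels in even-even nuclei. \emph{Phys. Rev. Lett.}, 2:507--509, 1959.
\bibitem{RS} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.
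\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8:171--176, 1958.
\bibitem{VB} L.~Vandenberghe and S.~Boyd. Semidefinite programming. \emph{SIAM Rev.}, 38:49--95, 1996.
\bibitem{WJ} L.~Wilets and M.~Jean. Surface oscillations in even-even nuclei. \emph{Phys. Rev.}, 102:788--796, 1956.
\end{thebibliography}

\end{document}
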